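\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Om}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rrho}{\bar\rho}
\newcommand{\trho}{\tilde\rho}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Lifting over ramified coefficient rings]{A short proof of the lifting theorem for Galois representations over ramified coefficient rings}
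\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>5$ be a prime and $\Om$ the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$. We give a short proof of Camporino's theorem that an odd representation $\rho_n:G_\Q\to\GL_2(\Om/\pi^n)$ with large image has a nearly ordinary lift to $\GL_2(\Om)$ with prescribed inertia at finitely many primes. The proof uses neither deformation rings nor a classification of local representations. It removes his restriction on the prescribed inertia, and it gives ordinary modular lifts of prescribed weight. We assume that $\rho_n$ has a lift of the required kind locally at $p$. This is necessary, and an example shows that it cannot be left out of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to the problem, studied by Camporino in \cite{Cam}, of lifting a representation $\rho_n:G_\Q\to\GL_2(\Om/\pi^n)$ to $\GL_2(\Om)$ when $\Om$ is ramified over $\Z_p$. For unramified $\Om$ one can use Ramakrishna's method (\cite{Ram}, and \cite{CP} for $n>1$), which imposes smooth local conditions and adds auxiliary primes until a Selmer group vanishes.

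For ramified $\Om$ the ring $\Om/\pi^2$ is a ring of dual numbers. Thus $\rho_n \bmod \pi^2$ is itself a cohomology class, and the usual auxiliary primes for $\rho_n$ do not detect it. Camporino, and independently Khare and Ramakrishna \cite{KR}, make room for this class by letting the weight vary. They then need local conditions of exactly the right dimension. In \cite{KR} these are partly assumed. In \cite{Cam} they are built case by case, and some local representations, called bad, have to be excluded.

Our main observation is that nothing has to be counted exactly. With coefficients modulo $\pi^M$, the undetectable classes and the defects of the local conditions have length bounded independently of $M$. A dual Selmer class can obstruct the lifting only if it generates a module of length $M$. So it suffices to take $M$ large.

\begin{defi}
As in \cite{Cam}, a representation of $G_p$ is \emph{nearly ordinary} if its restriction to $I_p$ is conjugate to $\mat{\psi_1}{*}{0}{\psi_2}$ with $\psi_1\ne\psi_2$.
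\end{defi}

The main result is the following (see Theorem \ref{main}).

\begin{thm*}
Let $p>5$ and $n\ge2$. Let $\rho_n:G_\Q\to\GL_2(\Om/\pi^n)$ be odd, and suppose that its image modulo $\pi^2$ contains $\SL_2(\Om/\pi^2)$. Let $P$ be a finite set of primes containing $p$ and the ramified primes of $\rho_n$. For $v\in P$ let $\rho_v:G_v\to\GL_2(\Om)$ lift $\rho_n|_{G_v}$, with $\rho_p$ nearly ordinary. Then $\rho_n$ has a lift $\rho:G_\Q\to\GL_2(\Om)$ such that:
\begin{itemize}
\item $\rho|_{I_v}\simeq\rho_v|_{I_v}$ over $\GL_2(\Om)$ for all $v\in P\setminus\{p\}$.
\item $\rho|_{G_p}$ is nearly ordinary.
\item Outside $P$, $\rho$ ramifies at finitely many primes, none congruent to $\pm1$ modulo $p$.
\end{itemize}
\end{thm*}

The image hypothesis follows from that of \cite[Theorem 4.1]{Cam}. In contrast with that theorem, bad $\rho_v$ are allowed and there is no exceptional auxiliary prime congruent to $1$ modulo $p$.

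The existence of $\rho_p$ is not assumed in \cite{Cam}, but asserted in Theorem 3.1 there. It follows from the conclusion, so assuming it loses no case in which the conclusion is true. For representations triangular on $G_p$, which are those treated in \cite[Section 3]{Cam}, we prove that $\rho_p$ exists unless $\rrho|_{G_p}$ is a twist of $\bar\chi\oplus1$ (Proposition \ref{locallift}). In that remaining case Theorems 3.1, 4.1 and 5.1 of \cite{Cam} are false as stated (Example \ref{counter}).

Our proof does not move the weight of a triangular $\rho_p$. So the second main result of \cite{Cam} follows directly from modularity lifting, with the weight prescribed (see Theorem \ref{modular}). The deformation ring $W(\F)[[X]]$ through which \cite{Cam} passes is not needed, and we do not construct it.

\begin{thm*}
If moreover $\rho_p$ is ordinary of weight $k\ge2$, then $\rho$ can be taken ordinary at $p$ and attached to a newform of weight $k$.
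\end{thm*}

The proof has two stages. We first lift to a large finite precision, adding primes at every step, and then lift to $\Om$ with a fixed set of primes. This plan is the one of \cite{HR} and \cite{Cam}. The closest earlier argument is that of Fakhruddin, Khare and Patrikis \cite{FKP}, who treat general reductive groups, at the price of possibly enlarging $\Om$ and of using auxiliary primes congruent to $1$ modulo $p$. From them we take the idea of the second stage: make the dual Selmer group modulo $\pi^M$ reduce to zero modulo $\pi$, and correct the last $M$ digits at each step. Nikoloski and Patrikis \cite{NP} extend the results of \cite{FKP} to representations modulo $\pi^n$. Luo \cite{Luo} uses a second stage of the same kind to lift arbitrary residual representations.

We simplify each of the three main ingredients of the proof in \cite{FKP}.
\begin{itemize}
\item The local conditions there are exactly balanced, and come from smooth points of local lifting rings. Here any power series family with enough parameters will do, and the families are explicit.
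\item The first stage, there and in \cite{Cam,KR}, rests on the doubling method of Khare, Larsen and Ramakrishna \cite{KLR}, which is proved by a limiting argument with densities. We keep their idea of playing two primes against each other, but find the pair by pigeonhole among $|\F|+1$ primes. The device is modelled on Neukirch's construction of cohomology classes for solvable embedding problems (\cite{Neu}; see also \cite[Chapter IX]{NSW}).
\item Lazard's results on the cohomology of $p$-adic Lie groups are replaced by a computation with $2\times2$ matrices.
\end{itemize}
Apart from class field theory and Chebotarev's theorem, the proof of the first theorem uses only the standard duality and Euler characteristic theorems of Galois cohomology.

Sections 2 and 3 construct the local families, away from $p$ and at $p$. Section 4 proves the lifting theorem, with one subsection for each stage. Section 5 contains the modular version and the counterexample.

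\subsection{Notation and conventions}
Throughout, $p>5$ and $K/\Q_p$ is a finite extension, ramified or not, with ring of integers $\Om$, uniformizer $\pi$, residue field $\F$ and different $\mathfrak d$. The length of an $\Om$-module is denoted by $\ell$. Representations and cochains of Galois groups are continuous, a bar denotes reduction modulo $\pi$, and $\chi$ is the cyclotomic character. For a prime $v$ we write $G_v\supset I_v$ for the decomposition and inertia groups, $\sigma$ for an arithmetic Frobenius and $\tau$ for a generator of tame inertia. The restriction of a class $h$ to $G_v$ is $h|_v$. The Galois group of the maximal extension of $\Q$ unramified outside $T\cup\{\infty\}$ is $G_T$. We put
\[
e_1=\mat100{-1},\quad e_2=\mat0100,\quad e_3=\mat0010,\quad u(x)=1+xe_2,\quad u^-(x)=1+xe_3 .
\]

Given a representation modulo $\pi^M$ or a higher power, $A_M$ is $\mathfrak{sl}_2(\Om/\pi^M)$ with the adjoint action, and $A=A_1$. The trace form identifies $A_M(1)$ with the Tate dual of $A_M$. So local duality gives perfect pairings
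\[
\langle\ ,\ \rangle:H^1(G_v,A_M)\times H^1(G_v,A_M(1))\to\Om/\pi^M .
\]
If $v\ne p$ and $A_M$ is unramified at $v$, the two unramified subgroups $H^1_\ur$ are exact annihilators. Since $p$ is odd, the real place has no higher cohomology.

Let $L_v\subset H^1(G_v,A_M)$ be submodules, equal to $H^1_\ur$ for almost all $v$. Let $\Sel\subset H^1(G_\Q,A_M)$ and $\Sel^*\subset H^1(G_\Q,A_M(1))$ be the finite modules of classes that lie everywhere locally in $L_v$ and in $L_v^\perp$ respectively. We use Poitou--Tate duality and the Greenberg--Wiles formula in the following form \cite[(8.6.7), (8.6.10), (8.7.9)]{NSW}.
\begin{itemize}
\item[(D1)] The groups of everywhere locally trivial classes in $H^2(G_\Q,A)$ and in $H^1(G_\Q,A(1))$ are dual.
\item[(D2)] The local pairings of two global classes sum to zero. Conversely, let $z_v\in H^1(G_v,A_M)$ be unramified for almost all $v$, and suppose $\sum_v\langle z_v,\phi|_v\rangle=0$ for all $\phi\in\Sel^*$. Then some $h\in H^1(G_\Q,A_M)$ satisfies $h|_v\in z_v+L_v$ for all $v$.
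\item[(D3)] If $A_M$ and $A_M(1)$ have no nonzero $G_\Q$-invariants, then
\[
\ell(\Sel)-\ell(\Sel^*)=\sum_{v<\infty}\bigl(\ell(L_v)-\ell(A_M^{G_v})\bigr)-\ell(A_M^{G_\infty}).
\]
For an odd representation, $\ell(A_M^{G_\infty})=M$.
\end{itemize}

\section{Local families at $q\ne p$}

The definition and the lemma below apply to every prime $v$. Let $\rho_v:G_v\to\GL_2(\Om)$ be a representation, and let
\[
r:G_v\to\GL_2(\Om[[x_1,\dots,x_d]])
\]
be a representation with $r(0)=\rho_v$ and $\det r=\det\rho_v$. Its \emph{members} are the specializations $r(x)$ for $x\in\pi\Om^d$. Differentiation gives a linear map
\[
dr:\Om^d\to Z^1(G_v,\Ad^0\rho_v),\qquad dr(y)=\sum_i y_i\,\frac{\partial r}{\partial x_i}(0)\,\rho_v^{-1}.
\]

\begin{defi}
We call $r$ a \emph{family through $\rho_v$} if the image of $dr$ contains all coboundaries. Its \emph{rank} is the rank of this image. We write $L_M(r)$ for the image of $dr$ in $H^1(G_v,A_M)$.
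\end{defi}

Any $r$ becomes a family after conjugation by $1+X$, where $X$ is a matrix of four new variables. This is to be understood in all constructions below.

\begin{lemma}\label{taylor}
Let $r$ be a family of rank at least $s$.
\begin{enumerate}
\item[(a)] If $x\in\pi^M\Om^d$, $y\in\Om^d$ and $k\ge M$, then
\[
r(x+\pi^ky)\equiv(1+\pi^k dr(y))\,r(x)\pmod{\pi^{k+M}}.
\]
\item[(b)] There is a constant $c(r)$ such that, for all $M$,
\[
\ell(L_M(r))-\ell(A_M^{G_v})\ge(s-3)M-c(r).
\]
The same constant serves for all $\GL_2(\Om)$-conjugates of $r$. If the image of $dr$ contains $s$ cocycles that are independent modulo $\pi$, one can take $c(r)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Taylor's formula. Indeed $2k\ge k+M$, and the values of $r$ and of its first derivatives at $x$ and at $0$ agree modulo $\pi^M$.

For (b), let $Z$ be the image of $dr$ in $Z^1(G_v,A_M)$. It contains the coboundaries, which have length $3M-\ell(A_M^{G_v})$. So the left side equals $\ell(Z)-3M$. Evaluating $dr$ at finitely many suitable elements of $G_v$ gives a matrix over $\Om$ with a nonzero $s\times s$ minor. Let $c(r)$ be the valuation of that minor. By the theory of elementary divisors, $\ell(Z)\ge sM-c(r)$. Under the last hypothesis the minor can be chosen to be a unit.
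\end{proof}

\begin{prop}\label{awayp}
Let $q\ne p$. Through every $\rho_q:G_q\to\GL_2(\Om)$ there is a family $r$ of rank $3$ whose members, restricted to $I_q$, are $\GL_2(\Om)$-conjugate to $\rho_q|_{I_q}$. If $\rho_q$ is unramified, then $L_M(r)=H^1_\ur(G_q,A_M)$.
\end{prop}

\begin{proof}
Let $Y_1,\dots,Y_d$ be a basis of $(\Ad^0\rho_q)^{I_q}$. Put $Y=\sum x_iY_i$ and $z=(1+Y)\det(1+Y)^{-1/2}$. Since $G_q=I_q\rtimes\sigma^{\widehat\Z}$ and $z$ commutes with $\rho_q(I_q)$, the formulas
\[
r|_{I_q}=\rho_q|_{I_q},\qquad r(\sigma)=z\rho_q(\sigma)
\]
define a representation. The image of $dr$ is spanned by the coboundaries and the cocycles that vanish on $I_q$ and send $\sigma$ to $Y_i$. This gives the last assertion. With $W=\Ad^0\rho_q\otimes K$, the rank is
\[
(3-\dim W^{G_q})+\dim W^{I_q}/(\sigma-1)W^{I_q}=3.\qedhere
\]
\end{proof}

At the auxiliary primes we use a different family.

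\begin{defi}
Let $q\equiv4\pmod p$, so that $q\not\equiv\pm1\pmod p$. A representation of $G_q$ over $\Om$ or $\Om/\pi^m$ is \emph{Steinberg} if it is tame and, in some basis,
\[
\sigma\mapsto\lambda\diag(q,1),\qquad\tau\mapsto u(y).
\]
We allow $y=0$.
\end{defi}

A Steinberg representation modulo $\pi^m$ has a Steinberg lift to $\Om$ whose determinant is any given unramified lift of its own: lift $y$ arbitrarily and $\lambda$ by Hensel's lemma. Replacing $y$ by $y+x$ gives the \emph{Steinberg family} $r$ through this lift. The image of $dr$ is spanned by the coboundaries and the cocycle
\[
\nu:\quad\sigma\mapsto0,\quad\tau\mapsto e_2 .
\]
Since $q\not\equiv1\pmod p$, the cocycle $\nu$ and the coboundaries of $e_2$ and $e_3$ are independent modulo $\pi$. So Lemma \ref{taylor} gives
\begin{equation}\label{steinberg}
\ell(L_M(r))\ge\ell(A_M^{G_q}).
\end{equation}

\section{Local families at $p$}

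\begin{prop}\label{atp}
Through every nearly ordinary $\rho_p:G_p\to\GL_2(\Om)$ there is a family $r$ of rank at least $4$ such that $r(x)$ is nearly ordinary for all small $x$. If $\rho_p$ is triangular on $G_p$, then so is each member in a suitable basis, with the same diagonal characters on $I_p$.
\end{prop}

\begin{proof}
There are one or two $I_p$-stable lines in $K^2$, and $G_p$ permutes them.

Suppose first that $G_p$ preserves each of them. Then $\rho_p\simeq\psi_2\mat{\psi}{b}{0}{1}$ with $\psi\neq1$ and $b\in Z^1(G_p,\Om(\psi))$. By local duality and the Euler characteristic formula, $Z^1(G_p,\Om(\psi))$ has rank $3$ if $\psi=\chi$ and rank $2$ otherwise. Let $(b_i)$ be a basis. It suffices to find an upper triangular $r$ with three independent derivatives, because the coboundary of $e_3$ is not upper triangular and supplies a fourth. If $\psi=\chi$, replace $b$ by $b+\sum x_ib_i$.

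If $\psi\ne\chi$, then by duality $H^2(G_p,\Om(\psi))$ is killed by some $\pi^k$. Let $\eta$ be the unramified character with $\eta(\sigma)=1+\pi^kx_0$. Every $\beta\in Z^1(G_p,\Om(\psi))$ extends to a cocycle $\tilde\beta$ with values in $\Om[[x_0]](\psi\eta^2)$. To see this, solve for the coefficients of $\tilde\beta$ one at a time. Each obstruction is a $2$-cocycle with values in $\Om(\psi)$. It is divisible by $\pi^k$ because all nonconstant coefficients of $\eta^2$ are, so it is a coboundary. Now take
\[
r=\psi_2\eta^{-1}\begin{pmatrix}\psi\eta^2&\tilde b+x_1\tilde b_1+x_2\tilde b_2\\0&1\end{pmatrix}.
\]
Its derivatives are $b_1e_2$, $b_2e_2$ and a cocycle with nonzero diagonal.

Suppose next that $G_p$ interchanges two lines, through the unramified quadratic character $\omega$. Let $Y\ne0$ in $\mathfrak{sl}_2(\Om)$ preserve both. Then $KY\simeq K(\omega)$ is a direct summand of $W=\Ad^0\rho_p\otimes K$, and $W^{G_p}=0$. Choose $a\in Z^1(G_p,\Om(\omega))$ with nonzero class in the one-dimensional space $H^1(G_p,K(\omega))$, and put $r=\exp(pxaY)\rho_p$. The coboundaries have rank $3$, and $paY$ is independent of them. Inertia still preserves the two lines, and its characters on them stay distinct for small $x$.
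\end{proof}

The next proposition is used only to compare our hypotheses with those of \cite{Cam}.

\begin{prop}\label{locallift}
Let $\rho_n:G_p\to\GL_2(\Om/\pi^n)$ be nearly ordinary. Assume that it is triangular on all of $G_p$, or that $\bar\psi_1\ne\bar\psi_2$ on $I_p$. If $\rrho$ is not a twist of $\bar\chi\oplus1$, then $\rho_n$ has a nearly ordinary lift to $\Om$.
\end{prop}

\begin{proof}
Characters of $G_p$ and of $G_{\Q_{p^2}}$ lift to $\Om^\times$, since the abelianizations of these groups have no $p$-torsion.

In the triangular case, fix a lift of the determinant. The obstructions to triangular lifting lie in $H^2(G_p,\mathfrak b)$, where $\mathfrak b=\F e_1+\F e_2$, and this group is dual to $\Hom_{G_p}(\mathfrak b,\F(\bar\chi))$. Suppose that there is a nonzero such homomorphism. As $\bar\chi\ne1$, it does not kill $e_2$, so $\bar\psi_1/\bar\psi_2=\bar\chi$. Its kernel is spanned by an invariant matrix $e_1+\lambda e_2$, whose eigenspaces split $\rrho$. This case was excluded, so the obstructions vanish.

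Now let $\bar\psi_1\ne\bar\psi_2$ on $I_p$, and let $D$ be the $I_p$-stable line with character $\psi_1$. An $I_p$-stable line congruent to $D$ modulo $\pi$ maps to zero in the quotient by $D$, so it equals $D$. Hence either $\sigma D=D$, which is the triangular case, or $D$ and $\sigma D$ are complementary and $\sigma^2D=D$. In the latter case $\rho_n$ is induced from a character of $G_{\Q_{p^2}}$, and we lift that character.
\end{proof}

\section{Global lifting}

\begin{thm}\label{main}
Let $n\ge2$. Let $\rho_n:G_\Q\to\GL_2(\Om/\pi^n)$ be odd, and suppose that its image modulo $\pi^2$ contains $\SL_2(\Om/\pi^2)$. Let $P$ be a finite set of primes containing $p$ and the ramified primes of $\rho_n$. For $v\in P$ let $\rho_v:G_v\to\GL_2(\Om)$ lift $\rho_n|_{G_v}$, with $\rho_p$ nearly ordinary. Then there are a finite set of primes $R$, disjoint from $P$, and a representation $\rho:G_{P\cup R}\to\GL_2(\Om)$ such that:
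\begin{itemize}
\item $\rho\equiv\rho_n\pmod{\pi^n}$.
\item $\rho|_{I_v}\simeq\rho_v|_{I_v}$ over $\GL_2(\Om)$ for all $v\in P\setminus\{p\}$.
\item $\rho|_{G_p}$ is nearly ordinary. If $\rho_p$ is triangular, so is $\rho|_{G_p}$ in a suitable basis, with the same diagonal characters on $I_p$.
\item Every $q\in R$ is congruent to $4$ modulo $p$, and $\rho|_{I_q}$ is unipotent.
\end{itemize}
\end{thm}

We begin by fixing the determinant. The group $G_\Q^{\mathrm{ab}}$ is the product of its inertia subgroups. So there is a character $\delta:G_P\to\Om^\times$ that agrees with $\det\rho_v$ on $I_v$ for all $v\in P$, and it lifts $\det\rho_n$. The character $\delta/\det\rho_v$ of $G_v$ is unramified and congruent to $1$ modulo $\pi^n$. After twisting $\rho_v$ by its square root, we may assume that $\det\rho_v=\delta|_{G_v}$. From now on all lifts, local or global, have determinant $\delta$.

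\subsection{Reaching a given precision}\label{stage1}

This subsection does not use oddness, and it allows $n=1$. Of the image hypothesis it uses only that $\rrho(G_\Q)\supset\SL_2(\F)$.

Let $\rho_m$ be a lift of $\rrho$ to $\Om/\pi^m$, and let $H(\rho_m)\subset G_\Q$ be the kernel of $(\rho_m,\chi\bmod p^m)$. The following is a special case of the notion used in \cite{Ram,KLR}.

\begin{defi}
A prime $q\notin P$ is \emph{nice} for $\rho_m$ if $q\equiv4\pmod p$ and $\rho_m|_{G_q}$ is Steinberg and unramified.
\end{defi}

Let $q$ be nice and $M\le m$. In the basis of the definition, $G_q$ acts on $e_1,e_2,e_3\in A_M$ by $1,\chi,\chi^{-1}$. Since $q^2\not\equiv1\pmod p$, the module $H^1(G_q,A_M)$ is free over $\Om/\pi^M$ on $\nu$ and the unramified class $\sigma\mapsto e_1$. For a local or global class $h$ we put
\[
s_q(h)=\text{the $e_1$-coordinate of }h(\sigma)\in\Om/\pi^M .
\]
Thus $s_q(h)=0$ if and only if $h|_q$ is a multiple of $\nu$.

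\begin{lemma}\label{cheb}
Let $M\le m$ and $H=H(\rho_m)$. Let $h_1,\dots,h_k\in H^1(G_\Q,A_M)$ restrict to $\F$-linearly independent homomorphisms $H\to A_M[\pi]\simeq A$, and let $a_1,\dots,a_k\in\pi^{M-1}\Om/\pi^M$. Let $\lambda$ be a linear form on a finite-dimensional subspace $V\subset H^1(G_\Q,A(1))$. Then there are infinitely many primes $q$, nice for $\rho_m$, such that
\[
s_q(h_i)=a_i\ \text{ for all }i,\qquad\ker\bigl(V\to H^1(G_q,A(1))\bigr)=\ker\lambda .
\]
\end{lemma}

\begin{proof}
Since $\SL_2(\F)$ is perfect, the image of $(\rrho,\bar\chi)$ contains $\SL_2(\F)\times1$. By squaring an element with $\bar\chi=2$, we see that it also contains $\mu\SL_2(\F)\times\{4\}$ for some scalar $\mu$. Choose $z_0,\sigma_0\in G_\Q$ with images $(\mu,4)$ and $(\mu\diag(2,\frac12),4)$. These images have order prime to $p$, so we may take $z_0$ and $\sigma_0$ of pro-order prime to $p$. Then $\rho_m(z_0)$ is scalar. Also $\rho_m(\sigma_0)$ is, in some basis, a scalar times $\diag(\chi(\sigma_0),1)$, because $\chi(\sigma_0)$ and the ratio of the eigenvalues are both the Teichm\"uller lift of $4$. We use this basis.

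The element $z_0$ is central in $G_\Q/H$ and acts on $A(1)$ by $4$. Hence $H^1(G_\Q/H,A(1))$ is killed by $3$, and so vanishes. A basis $\phi_1,\dots,\phi_l$ of $V$ therefore stays independent on $H$. We claim that
\[
(h_1,\dots,h_k,\phi_1,\dots,\phi_l):H\to A^k\times A(1)^l
\]
is surjective. Its image is a $G_\Q$-stable subgroup. Since $z_0$ acts on the two factors by $1$ and $4$, the image is a product $J_1\times J_2$. The subring of $\End(A)$ generated by $\SL_2(\F)$ contains $\ad(xe_2)=\frac12(\Ad u(x)-\Ad u(-x))$ for all $x\in\F$. Likewise it contains $\ad(xe_3)$, hence $\ad(xe_1)$, and hence the scalar
\[
x\bigl(\ad e_2\ad e_3+\ad e_3\ad e_2+\tfrac12(\ad e_1)^2\bigr)=4x .
\]
So $J_1$ and $J_2$ are $\F[\SL_2(\F)]$-modules. As $A$ is absolutely irreducible, a proper submodule of a power of $A$ is killed by a nonzero linear combination of the projections. The claim now follows from independence.

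Since $\sigma_0$ has pro-order prime to $p$, we can represent all our classes by cocycles vanishing at $\sigma_0$. Choose $\gamma\in H$ with $h_i(\gamma)=a_ie_1$ and $\phi_j(\gamma)=\lambda(\phi_j)e_3$. The cocycles take the same values at $\gamma\sigma_0$. By Chebotarev's theorem, infinitely many $q\notin P$ are unramified with Frobenius $\gamma\sigma_0$ in the finite extension cut out by $H$ and the cocycles. These primes are nice and satisfy $s_q(h_i)=a_i$. The last condition holds because $(\sigma-1)A(1)=\F e_1+\F e_2$.
\end{proof}

\begin{lemma}\label{hasse}
If $\rho_m|_{G_v}$ lifts to $\Om/\pi^{m+1}$ for every prime $v$, then so does $\rho_m$.
\end{lemma}

\begin{proof}
The obstruction is an everywhere locally trivial class in $H^2(G_\Q,A)$. By Lemma \ref{cheb}, every nonzero class in $H^1(G_\Q,A(1))$ is nonzero at some prime. Now apply (D1).
\end{proof}

This lift may ramify at finitely many new primes. The next proposition lets us correct it there and at $P$ simultaneously.

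\begin{prop}\label{two}
Let $T\supset P$ be a finite set outside which $\rho_m$ is unramified, and let $z_v\in H^1(G_v,A)$ for $v\in T$. There are a set $Q$ of at most two primes outside $T$, nice for $\rho_m$, and a class $h\in H^1(G_{T\cup Q},A)$ such that $h|_v=z_v$ for $v\in T$ and $s_q(h)=0$ for $q\in Q$.
\end{prop}

\begin{proof}
We may assume that $Q=\emptyset$ does not work. We construct distinct nice primes $q_1,q_2,\ldots$ outside $T$ and classes $h_j\in H^1(G_{T\cup\{q_j\}},A)$ with $h_j|_v=z_v$ for $v\in T$. Writing $a_i=s_{q_i}(h_i)$, we require that
\begin{equation}\label{cross}
s_{q_i}(h_j)=s_{q_j}(h_i)=-a_i\qquad\text{for } i<j .
\end{equation}

Suppose that $q_i$ and $h_i$ are known for $i<j$. By our assumption $h_i$ is ramified at $q_i$, while the other classes are not. As $I_{q_i}\subset H(\rho_m)$, the $h_i$ are independent on $H(\rho_m)$. Let $T'=T\cup\{q_1,\dots,q_{j-1}\}$, and let $z_{q_i}$ be the unramified class with $s_{q_i}(z_{q_i})=-a_i$. Apply Lemma \ref{cheb} with $M=1$ and
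\[
V=H^1(G_{T'},A(1)),\qquad\lambda(\phi)=\sum_{v\in T'}\langle z_v,\phi|_v\rangle .
\]
It gives a nice $q_j\notin T'$ such that $s_{q_j}(h_i)=-a_i$ for $i<j$, and such that the classes in $V$ vanishing at $q_j$ form $\ker\lambda$. Take $L_v=0$ on $T'$, $L_{q_j}=H^1(G_{q_j},A)$, and $L_v=H^1_\ur$ elsewhere. Then $\Sel^*=\ker\lambda$. So (D2), with $z_v=0$ outside $T'$, gives a class $h_j$ that is unramified outside $T'\cup\{q_j\}$ and equals $z_v$ at each $v\in T'$. It is unramified at $q_i$ for $i<j$ because $z_{q_i}$ is, and \eqref{cross} holds.

After $|\F|+1$ steps we have $a_i=a_j$ for some $i<j$. By \eqref{cross}, we can take $Q=\{q_i,q_j\}$ and $h=\frac12(h_i+h_j)$.
\end{proof}

\begin{thm}\label{approx}
Let $N\ge n$. For $v\in P$ let $\rho_{v,N}$ be a lift of $\rho_n|_{G_v}$ to $\Om/\pi^N$. Then $\rho_n$ has a lift $\rho_N$ to $\Om/\pi^N$ that is conjugate to $\rho_{v,N}$ at each $v\in P$ and is Steinberg at each ramified prime outside $P$.
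\end{thm}

\begin{proof}
Suppose that $n\le m<N$ and that $\rho_m$ has these properties modulo $\pi^m$. For every $v$, choose a lift $\rho'_v$ of $\rho_m|_{G_v}$ to $\Om/\pi^{m+1}$. Take it conjugate to $\rho_{v,N}\bmod\pi^{m+1}$ if $v\in P$, Steinberg if $v\notin P$ is ramified, and unramified otherwise. By Lemma \ref{hasse}, $\rho_m$ has a lift $\trho$ to $\Om/\pi^{m+1}$. Let $T$ consist of $P$ and the ramified primes of $\trho$. For $v\in T$ write $\rho'_v=(1+\pi^mz_v)\trho|_{G_v}$.

Apply Proposition \ref{two} to $\trho$ and the $z_v$, and put $\rho_{m+1}=(1+\pi^mh)\trho$. This lift is conjugate to $\rho'_v$ at $v\in T$ and is unramified outside $T\cup Q$. At $q\in Q$ it is Steinberg, because $q$ is nice for $\trho$ and $h|_q$ is a multiple of $\nu$.
\end{proof}

\subsection{From precision $2M$ to characteristic zero}

We now use all the hypotheses of Theorem \ref{main}. First we bound the classes that Lemma \ref{cheb} cannot reach. They come from derivations of $\Om$, a phenomenon familiar from the theory of abstract homomorphisms \cite{BT}.

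\begin{lemma}\label{different}
Let $\rho_N$ be a lift of $\rho_n$ and let $M\le N$. The classes in $H^1(G_\Q,A_M)$ that vanish on $H(\rho_N)$ form a module of length at most $\ell(\Om/\mathfrak d)$.
\end{lemma}

\begin{proof}
These classes form $H^1(\Gamma,A_M)$, where $\Gamma=G_\Q/H(\rho_N)$. The commutator subgroup of $\Gamma$ embeds in $\SL_2(\Om/\pi^N)$ and maps onto the perfect group $\SL_2(\Om/\pi^2)$. The commutator of $1+\pi X$ and $1+\pi^jY$ is $1+\pi^{j+1}[X,Y]$ modulo $\pi^{j+2}$, and brackets span $\mathfrak{sl}_2(\F)$. So by induction on $j$ this subgroup is all of $\SL_2(\Om/\pi^N)$ (compare \cite{Bos}). It has no nonzero invariants on $A_M$. By restriction and inflation, $H^1(\Gamma,A_M)$ therefore embeds in $H^1(\SL_2(\Om),A_M)$.

Let $f$ be a cocycle on $\SL_2(\Om)$, and let $t=\diag(2,\frac12)$. Since $t-1$ is invertible on the span of $e_2$ and $e_3$, we can change $f$ by a coboundary so that $f(t)$ is a multiple of $e_1$. For $u=u(x)$ the relation $tu=u^4t$ gives
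\[
f(t)+t\cdot f(u)=(1+u+u^2+u^3)\cdot f(u)+u^4\cdot f(t).
\]
Write $f(u)=\sum\alpha_ie_i$. The $e_3$-coordinates give $\alpha_3/4=4\alpha_3$, so $\alpha_3=0$. The $e_1$-coordinates then give $\alpha_1=4\alpha_1$, so $\alpha_1=0$. Thus $f(u(x))=D(x)e_2$ with $D:\Om\to\Om/\pi^M$ additive. Symmetrically $f(u^-(x))=D^-(x)e_3$ with $D^-$ additive. By subtracting the coboundary of a multiple of $e_1$ we arrange that $D(1)=0$.

Consider the homomorphism $g\mapsto\tilde g=(1+\epsilon f(g))g$ into $\SL_2((\Om/\pi^M)[\epsilon])$, where $\epsilon^2=0$. It sends $u(x)$ to $u(\theta(x))$ and $u^-(x)$ to $u^-(\theta^-(x))$, where $\theta(x)=x+\epsilon D(x)$ and $\theta^-(x)=x+\epsilon D^-(x)$. The matrix $\tilde t$ is diagonal, and its entries differ by a unit. Let $x\in\Om^\times$.
\begin{itemize}
\item The image of $\diag(x,x^{-1})$ commutes with $\tilde t$, so it is diagonal. Conjugating $u(\theta(1))$ and $u(\theta(y))$ by it gives $\theta(x^2y)=\theta(x^2)\theta(y)$. Squares of units generate $\Om$ additively, so $\theta$ is a ring homomorphism. That is, $D$ is a derivation.
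\item The matrix $w=u(x)u^-(-x^{-1})u(x)$ conjugates $t$ to $t^{-1}$, so $\tilde w$ is antidiagonal. Its upper left entry gives $1+\theta(x)\theta^-(-x^{-1})=0$. Hence $D$ determines $D^-$ on units, and so everywhere.
\end{itemize}
Elementary matrices generate $\SL_2(\Om)$, so $D$ determines $f$. Since $\Omega_{\Om/\Z_p}\simeq\Om/\mathfrak d$, there are at most $|\Om/\mathfrak d|$ derivations $\Om\to\Om/\pi^M$.
\end{proof}

For $v\in P$ let $r_v$ be the family through $\rho_v$ given by Proposition \ref{awayp} or \ref{atp}. Let $c=\sum_{v\in P}c(r_v)$, where Lemma \ref{taylor} is applied with $s=4$ at $p$ and $s=3$ elsewhere. Fix $M\ge n$ such that
\[
M>c+\ell(\Om/\mathfrak d)
\]
and such that $r_p(x)$ is nearly ordinary whenever $x\equiv0\pmod{\pi^M}$. Put $N=2M$, and let $\rho_N$ be given by Theorem \ref{approx} for the reductions of the $\rho_v$. After conjugating the families, which does not change $c$, we have $r_v(0)\equiv\rho_N|_{G_v}\pmod{\pi^N}$ for $v\in P$.

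Call a finite set $R$ of primes outside $P$ \emph{admissible} if $\rho_N$ is Steinberg at the primes of $R$ and unramified outside $P\cup R$. Such sets exist by Theorem \ref{approx}. Given $R$, we attach a family $r_v$ to every $v\notin P$. For $v\in R$ it is the Steinberg family through a fixed Steinberg lift of $\rho_N|_{G_v}$. For $v\notin R$ it is the family of Proposition \ref{awayp} through a fixed unramified lift.

Let $\Sel_R$ and $\Sel_R^*$ be the Selmer groups for $L_v=L_M(r_v)$. In (D3), the primes of $P$ contribute at least $M-c$, by Lemma \ref{taylor}. Those of $R$ contribute at least $0$, by \eqref{steinberg}. The other primes contribute $0$, and the real place contributes $-M$. Hence, for every admissible $R$,
\begin{equation}\label{count}
\ell(\Sel_R)\ge\ell(\Sel_R^*)-c .
\end{equation}

\begin{prop}\label{kill}
Let $R$ be admissible with $\ell(\Sel_R)$ minimal. Then every $\phi\in\Sel_R^*$ has reduction $\bar\phi=0$ in $H^1(G_\Q,A(1))$.
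\end{prop}

\begin{proof}
Suppose that $\bar\phi\ne0$. The map $\pi^{M-1}:A(1)\to A_M(1)$ is injective on $H^1(G_\Q,-)$, because its cokernel has no nonzero invariants. So $\pi^{M-1}\phi\ne0$, and $\ell(\Sel_R^*)\ge M$. By \eqref{count}, $\ell(\Sel_R)>\ell(\Om/\mathfrak d)$. By Lemma \ref{different}, some $h_1\in\Sel_R$ has nonzero restriction to $H(\rho_N)$. After multiplying $h_1$ by a power of $\pi$, we may assume that this restriction is nonzero and killed by $\pi$. Lemma \ref{cheb} now gives a prime $q\notin P\cup R$, nice for $\rho_N$, with
\[
s_q(h_1)\ne0,\qquad\bar\phi|_q\ne0 .
\]

The set $R'=R\cup\{q\}$ is admissible. Let $h\in\Sel_{R'}$. It pairs to zero with $\phi$ at every $v\ne q$, hence also at $q$ by (D2). Since $\bar\phi|_q\neq0$, the class $\phi|_q$ generates $H^1_\ur(G_q,A_M(1))\simeq\Om/\pi^M$. So $h$ is unramified at $q$, and $h\in\Sel_R$. On the other hand $h_1\notin\Sel_{R'}$, because $h_1|_q$ is not a multiple of $\nu$. Thus $\Sel_{R'}\subsetneq\Sel_R$, contrary to minimality.
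\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R$ as in Proposition \ref{kill}. For each $m\ge N$ we construct a lift $\rho_m$ of $\rho_N\bmod\pi^M$ to $\Om/\pi^m$, together with points $x_{v,m}\equiv0\pmod{\pi^M}$, such that
\[
\rho_m|_{G_v}\equiv r_v(x_{v,m})\pmod{\pi^m}\qquad\text{for every prime }v .
\]
We start with $\rho_N$ and $x_{v,N}=0$.

Given $\rho_m$, Lemma \ref{hasse} provides a lift $\trho$ to $\Om/\pi^{m+1}$. Write
\[
r_v(x_{v,m})\equiv(1+\pi^mz_v)\trho|_{G_v}\pmod{\pi^{m+1}},\qquad z_v\in Z^1(G_v,A).
\]
Almost all $z_v$ are unramified. The map $\pi^{M-1}:A\to A_M$ is dual to the reduction $A_M(1)\to A(1)$. So by Proposition \ref{kill} each class $\pi^{M-1}z_v$ pairs to zero with $\Sel_R^*$. By (D2), and because the image of $dr_v$ contains the coboundaries, there are a cocycle $h\in Z^1(G_\Q,A_M)$ and vectors $y_v$ such that
\[
h|_{G_v}=\pi^{M-1}z_v+dr_v(y_v)\quad\text{in }Z^1(G_v,A_M)\qquad\text{for every }v .
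\]
Put $k=m+1-M$, so that $k\ge M$, and define
\[
\rho_{m+1}=(1+\pi^kh)\trho,\qquad x_{v,m+1}=x_{v,m}+\pi^ky_v .
\]
Since $2k\ge m+1$, the map $\rho_{m+1}$ is a representation with determinant $\delta$. By Lemma \ref{taylor}(a),
\[
\rho_{m+1}|_{G_v}\equiv(1+\pi^kdr_v(y_v))\,r_v(x_{v,m})\equiv r_v(x_{v,m+1})\pmod{\pi^{m+1}}.
\]
This completes the induction.

We have $\rho_{m+1}\equiv\rho_m$ and $x_{v,m+1}\equiv x_{v,m}$ modulo $\pi^{m+1-M}$. So the $\rho_m$ converge uniformly to a representation $\rho:G_\Q\to\GL_2(\Om)$, and $\rho|_{G_v}=r_v(\lim_m x_{v,m})$ for every $v$. As $M\ge n$, the representation $\rho$ lifts $\rho_n$. It is unramified outside $P\cup R$ and Steinberg at the primes of $R$. At the primes of $P$ it has the required form by Propositions \ref{awayp} and \ref{atp}.
\end{proof}

\section{Modularity}

We call a representation of $G_p$ \emph{ordinary of weight $k$} if it is conjugate to $\mat{\psi_1}{*}{0}{\psi_2}$, with $\psi_2$ unramified and $\psi_1\chi^{1-k}$ of finite order on $I_p$.

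\begin{thm}\label{modular}
In Theorem \ref{main}, suppose that $\rho_p$ is ordinary of weight $k\ge2$. Then the lift $\rho$ is ordinary of weight $k$ at $p$, and is attached to a newform of weight $k$.
\end{thm}

\begin{proof}
The first assertion is part of Theorem \ref{main}. By \cite{PR}, it follows that $\rho|_{G_p}$ is potentially semistable, with Hodge--Tate weights $0$ and $k-1$. For $p\ge5$, an irreducible, odd, finitely ramified representation $G_\Q\to\GL_2(\overline\Q_p)$ that is potentially semistable at $p$ with distinct Hodge--Tate weights comes from a cuspidal eigenform, up to twist \cite[Theorem 1.0.4]{Pan}. The weights show that the form has weight $k$ and that the twist has finite order, so the twist can be absorbed into the form.
\end{proof}

When $\bar\psi_1\ne\bar\psi_2$, the theorem of Skinner and Wiles \cite{SW} used in \cite{Cam} is enough here, together with the modularity of $\rrho$ \cite{KW}.

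The hypothesis on $\rho_p$ is again necessary. By the proof of Lemma \ref{different}, every lift of $\rho_n$ to $\Om$ has infinite image. So an ordinary modular lift has weight at least $2$, and its restriction to $G_p$ is a suitable $\rho_p$. We end by showing that the existence of $\rho_p$ does not follow from the hypotheses of \cite{Cam}. The residual type involved is one for which \cite{KR} also imposes an extra condition.

\begin{example}\label{counter}
Let $p=11$, $\pi=\sqrt p$ and $\Om=\Z_p[\pi]$. Let $a:G_p\to\Z_p$ be the unramified homomorphism with $a(\sigma)=1$, and let $b\in Z^1(G_p,\Z_p(1))$ be the Kummer cocycle of $p$. Then $a\cup b\ne0$ in $H^2(G_p,\F_p(1))$. Put $f=ae_1+be_2$ and
\[
\rho_{p,2}=(1+\pi f)\diag(\chi,1)\bmod\pi^2 .
\]
This is upper triangular, with diagonal characters $\chi$ and $1$ on $I_p$. A lift modulo $\pi^3$, of any determinant, would have the form $(1+\pi f+\pi^2f')\diag(\chi,1)$. The $2$-cocycle $(g,g')\mapsto f(g)\,(g\cdot f(g'))$ would then be the coboundary of $-f'$ modulo $\pi$. But its upper right entry has class $a\cup b-b\cup a=2\,a\cup b\ne0$. So $\rho_{p,2}$ has no lift modulo $\pi^3$.

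To make this global, let $E$ be the elliptic curve $y^2+xy=x^3-p^p$. It has $c_4=1$ and discriminant $p^p(1-432p^p)$. So it is semistable, and $\rrho=E[p]$ has image $\GL_2(\F_p)$ by \cite[Theorem 4]{Maz}. At $p$ it is a Tate curve whose parameter lies in $p^p(1+p^p\Z_p)$ and is therefore a $p$-th power. Hence $\rrho|_{G_p}=\bar\chi\oplus1$ in a suitable basis.

Let $P$ consist of the primes of bad reduction and one further prime $w$ that splits completely in $\Q(E[p])$. Let $\rho_w$ be unramified with $\sigma\mapsto\diag(w(1+\pi),(1+\pi)^{-1})$. For the other $v\in P\setminus\{p\}$ let $\rho_v=T_pE\otimes\Om$. Apply Theorem \ref{approx} with $n=1$, $N=2$ and $\delta=\chi$ to $\rho_{p,2}$ and the reductions of these $\rho_v$.

The resulting $\rho_2$ is odd. Its image contains $1+\pi e_1$, hence $1+\pi\mathfrak{sl}_2(\F_p)$, hence $\SL_2(\Om/\pi^2)$. At $w$ and at each ramified prime other than $p$ it has a local lift to $\Om$ that is either diagonal or not semisimple over $K$. Such a lift is not bad in the sense of \cite{Cam}. So $\rho_2$ satisfies the hypotheses of Theorems 4.1 and 5.1 of \cite{Cam}, with local lifts prescribed away from $p$ as in the proofs given there. Yet it has no lift to $\Om/\pi^3$.
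\end{example}

\end{document}
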